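\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[unicode]{hyperref}

\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Out}{out}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{A Lov\'asz-type theorem for edge-disjoint paths in countable digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every countable rooted digraph has a large flame: a spanning subdigraph which retains an Erd\H{o}s-Menger system of edge-disjoint paths from the root to each vertex, and in which this system uses all edges entering that vertex. This extends a theorem of Lov\'asz on finite digraphs and answers a question of Jo\'o. The result holds more generally whenever all in-degrees are countable. For arbitrary digraphs the question remains open.
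\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

All our digraphs are loopless, parallel edges are permitted, and paths are finite and directed. A digraph is \emph{countable} if it has countably many vertices and edges. For a vertex set $X$ of a digraph $D=(V,E)$, we write $\In_D(X)$ and $\Out_D(X)$ for the sets of edges entering and leaving $X$. An \emph{$s$--$t$ system} is a set of pairwise edge-disjoint $s$--$t$ paths. If $\cP$ is such a system and $t\in X\subseteq V-s$, then $(\cP,X)$ is an \emph{orthogonal pair (from $s$ to $t$ in $D$)} if $\In_D(X)$ consists of exactly one edge from each path of $\cP$.

A \emph{rooted digraph} has a distinguished vertex $r$ without ingoing edges. A set of edges entering a vertex $v\neq r$ is \emph{linkable} if it is the set of last edges of an $r$--$v$ system. A spanning subdigraph $F$ of a rooted digraph $D$ is a \emph{flame} if $\In_F(v)$ is linkable in $F$ for every $v\neq r$. It is \emph{large (in $D$)} if for every $v\neq r$ there is an orthogonal pair from $r$ to $v$ in $D$ whose paths lie in $F$.

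Lov\'asz \cite{Lovasz} proved that every finite rooted digraph has a large flame. In other words, all local edge-connectivities from the root can be preserved while keeping at each vertex only as many ingoing edges as that vertex itself requires. Our main result is the following extension.

\begin{thm}\label{t:main}
Every countable rooted digraph has a large flame. More generally, so does every rooted digraph whose in-degrees are all countable.
\end{thm}

For each vertex, a single system can be chosen to witness both properties, see Lemma~\ref{l:cover} below.

The countable case was posed as a problem by Jo\'o \cite{JooVertex,JooGreedoid}. He had proved the analogue for internally vertex-disjoint paths in countable digraphs \cite{JooVertex}, a result which was later strengthened by Erde, Gollin and Jo\'o \cite{EGJ} and extended to size $\aleph_1$ by Gut and Jo\'o \cite{GutJoo}. For edge-disjoint paths, the closest result we know of is due to Jo\'o and Tao \cite{JooTao}, who found large flames in acyclic digraphs, of any size, without backward-infinite paths. Jank\'o and Jo\'o \cite{JankoJoo} showed that every flame can be built one edge at a time through smaller flames.

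The edge version contains the vertex version, as can be seen by splitting each vertex into an edge. What makes it harder is that an edge-disjoint system may pass through the same vertex infinitely often, and an infinite set of edges need not be linkable when its finite subsets are. For example, take the edges $rx_n$ and $x_nx_0$ for $n\geq 1$ together with the edges $x_nv$ for $n\geq 0$. Every finite subset of $\In(v)$ is linkable, but $\In(v)$ is not. Hence the systems chosen for earlier vertices can ask for more edges at a later vertex than any flame is able to keep.

We overcome this with an idea from the Cantor-Bernstein-type theorem for spanning trees of Erde, Gollin, Jo\'o, Knappe and Pitz \cite{EGJKP}. They turn a packing of trees into a decomposition by inserting the missing edges one by one, always in exchange for an edge that comes later in a well-ordering with few backward edges at each vertex. As every repair is paid for further along the ordering, the process converges. We repair path systems in the same way: an edge needed by one system is inserted into the system of its head, in exchange for an edge on which nothing depends yet. The part of their well-ordering is played by Proposition~\ref{p:thin}, which lets us keep the number of commitments at each vertex finite. The step from countable digraphs to countable in-degrees follows their use of closed vertex sets.

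We rely on two classical theorems. Both are stated here for edge-disjoint paths; these forms follow by applying the usual ones to the line digraph.

\begin{thm}[Aharoni and Berger \cite{AB}]\label{t:AB}
For any two distinct vertices $s,t$ of a digraph there is an orthogonal pair from $s$ to $t$.
\end{thm}

\begin{thm}[Pym \cite{Pym}]\label{t:Pym}
For any two $s$--$t$ systems $\cP$ and $\cQ$ there is an $s$--$t$ system, using only edges of $\cP$ and $\cQ$, whose first edges include those of $\cP$ and whose last edges include those of $\cQ$.
\end{thm}

In Section~\ref{s:thin} we recall a criterion for largeness and prove Proposition~\ref{p:thin}. Section~\ref{s:main} contains the exchange argument and the proof of Theorem~\ref{t:main}, and Section~\ref{s:open} discusses the case of uncountable in-degrees.

\section{Bubbles, waves and thin pairs}\label{s:thin}

We write $D/X$ for the digraph obtained by identifying the vertices of $X$ and deleting loops. Edges keep their names, and if $X$ contains one of the two vertices that we wish to connect, then the new vertex inherits its name. To \emph{shorten} a walk is to delete closed subwalks until a path remains.

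If $(\cP,X)$ is an orthogonal pair, then each $P\in\cP$ runs outside $X$ up to its \emph{cut edge} in $\In(X)$, and inside $X$ afterwards. The parts of $P$ ending and beginning with the cut edge are its \emph{initial} and \emph{terminal segment}. We start with two standard facts.

\begin{lem}\label{l:augment}
Let $\cP$ be an $s$--$t$ system. Either $(\cP,X)$ is an orthogonal pair for some $X$, or $\cP$ can be \emph{augmented}: finitely many of its paths can be replaced so that the sets of first and of last edges each gain one element and lose none.
\end{lem}

\begin{proof}
Reverse the edges of $\cP$ and let $X$ be the set of vertices which are then not reachable from $s$. If $t\in X$, then all edges entering $X$ belong to $\cP$ and no edge of $\cP$ leaves $X$, so $(\cP,X)$ is orthogonal. Otherwise there is an augmenting path. It shares edges with only finitely many paths of $\cP$, and we augment these as in a finite digraph.
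\end{proof}

\begin{lem}\label{l:cover}
Let $(\cP,X)$ be an orthogonal pair from $s$ to $t$ and let $\cQ$ be an $s$--$t$ system. Then there is an orthogonal pair $(\cR,X)$ such that $\cR$ uses only edges of $\cP$ and $\cQ$, and its last edges include those of $\cQ$.
\end{lem}

\begin{proof}
In $D/(V\setminus X)$, apply Theorem~\ref{t:Pym} to the terminal segments of $\cP$ and the parts of the paths of $\cQ$ that begin with their last edge entering $X$. Then extend the resulting paths backwards along the initial segments of $\cP$.
\end{proof}

The next notion, and its use in Corollary~\ref{c:large}, are taken from Jo\'o's work on the vertex version \cite{JooVertex}. We include the short proofs for edges. Let $r$ be any vertex of a digraph $D$. A set $X$ with $v\in X\subseteq V-r$ is a \emph{$v$-bubble} if it has a \emph{linking}, that is, a family $(P_e\colon e\in\In_D(X))$ of edge-disjoint paths such that $P_e$ begins with $e$ and ends at $v$. Note that $P_e$ never leaves $X$, as it could only return by the first edge of another path.

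If $(\cP,X)$ is an orthogonal pair from $r$ to $v$, then the terminal segments of $\cP$ show that $X$ is a $v$-bubble. Also, if $Z$ is a $v$-bubble, then any orthogonal pair from $r$ to $v$ in $D/Z$ \emph{extends} to an orthogonal pair $(\cP,X)$ in $D$ with $X\supseteq Z$, by continuing its paths along a linking of $Z$.

\begin{lem}\label{l:union}
Let $X$ be a $v$-bubble with linking $\cL$, and let $X'$ be a $v'$-bubble with linking $\cL'$, where $v'\in X$. Then $X\cup X'$ is a $v$-bubble. It has a linking which agrees with $\cL$ on $\In(X)\cap\In(X\cup X')$, whose edges with head in $X$ come from $\cL$, and whose other edges come from $\cL'$.
\end{lem}

\begin{proof}
Let $e\in\In(X\cup X')$. If the head of $e$ lies in $X$, use its path in $\cL$. Otherwise follow its path in $\cL'$ up to the first edge $f$ with head in $X$, and continue along the path of $f$ in $\cL$. These edges $f$ are distinct, and they do not enter $X\cup X'$ because their tails lie in $X'$. Hence the paths are edge-disjoint.
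\end{proof}

\begin{lem}\label{l:largest}
For $v\neq r$, the union $Z=Z_D(v)$ of all $v$-bubbles is a $v$-bubble. It contains every $v'$-bubble with $v'\in Z$, and there is an orthogonal pair $(\cP,Z)$ from $r$ to $v$.
\end{lem}

\begin{proof}
Starting from $\{v\}$, add the $v$-bubbles one at a time along a well-ordering, using Lemma~\ref{l:union}. An edge that enters the union at a limit stage enters all sufficiently late earlier unions, and its path does not change once it has been defined. So we obtain a linking at limit stages too, and $Z$ is a $v$-bubble. The second assertion follows from Lemma~\ref{l:union}. For the third, apply Theorem~\ref{t:AB} to $D/Z$ and extend the result to an orthogonal pair $(\cP,X)$ in $D$. Then $X\supseteq Z$ is a $v$-bubble, so $X=Z$.
\end{proof}

\begin{cor}\label{c:large}
The following are equivalent for a spanning subdigraph $F$ of a rooted digraph $D$.
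\begin{enumerate}[label=\textup{(\roman*)}]
\item $F$ is large in $D$.
\item For every edge of $D$ not in $F$, say from $x$ to $w$, some $w$-bubble of $F$ contains~$x$.
\item $\In_D(Z_F(v))=\In_F(Z_F(v))$ for every $v\neq r$.
\end{enumerate}
\end{cor}

\begin{proof}
If $(\cP,X)$ witnesses (i) at $w$, then $X$ is a $w$-bubble of $F$ and $\In_D(X)$ lies in $F$. This gives (ii). The implications from (ii) to (iii) and from (iii) to (i) are the second and third assertion of Lemma~\ref{l:largest}, applied to $F$.
\end{proof}

A \emph{hub} of an $s$--$t$ system is a vertex other than $s$ and $t$ that lies on infinitely many of its paths. An orthogonal pair $(\cP,X)$ is \emph{thin} if $X$ contains no hub of $\cP$. Hubs cannot always be avoided, but in countable digraphs they can be confined to the side of the root:

\begin{prop}\label{p:thin}
In a countable rooted digraph there is a thin orthogonal pair from $r$ to every vertex $v\neq r$.
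\end{prop}

For the proof we use waves, as in \cite{AB}. Let $G$ be a digraph with distinct vertices $s,t$. A \emph{wave} is a pair $(\cW,S)$ where $s\in S\subseteq V(G)-t$ and $\cW$ is an $s$--$t$ system in $G/(V(G)\setminus S)$ that uses all edges entering $t$. A system or wave \emph{misses} the edges leaving $s$ that it does not use, and it is \emph{complete} if it misses none. We call $G$ \emph{frugal} if no wave misses infinitely many edges. The following observation will be used repeatedly.
\begin{enumerate}[label=$(\ast)$]
\item If $(\cP,X)$ is an orthogonal pair from $s$ to $t$ in $G$, or in some $G/(V(G)\setminus S)$ as above, then the initial segments of $\cP$ form a wave of $G$ which misses the same edges as $\cP$.
\end{enumerate}

\begin{lem}\label{l:frugal}
Let $G$ be countable and frugal.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $(\cW,S)$ is a wave, then $\cW$ has no hub.
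\item $G-K$ is frugal for every finite set $K$ of edges.
\item $G-\Out(h)$ is frugal for every vertex $h\notin\{s,t\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $W_1,W_2,\dots$ are the infinitely many paths of $\cW$ through some $h\in S-s$. Replace each $W_n$ by the path obtained by following $W_{2n}$ up to $h$ and $W_n$ from there on, and shortening. The new wave misses the first edges of all $W_{2n-1}$, a contradiction.

(b) We may assume that $K=\{e\}$. Suppose that a wave $(\cW,S)$ of $G-e$ misses infinitely many edges. It is not a wave of $G$, so $e\in\Out_G(S)$. Apply Lemma~\ref{l:augment} to $\cW$ in $G/(V(G)\setminus S)$. If $\cW$ can be augmented, then the new last edge is $e$ and we obtain a wave of $G$. If not, then $(\ast)$ provides one. In both cases this wave misses infinitely many edges, a contradiction.

(c) Suppose that a wave $(\cW,S)$ of $G-\Out(h)$ misses infinitely many edges. It is not a wave of $G$, so $h\in S$. In $G':=G/(V(G)\setminus S)$, the system $\cW$ uses all edges entering $t$ except those coming from $h$. List the edges of $G'$ entering $t$ as a finite or infinite sequence $e_1,e_2,\dots$. We construct $s$--$t$ systems $\cW=\cW_0,\cW_1,\dots$ in $G'$, paths $P_1,P_2,\dots$ and distinct edges $f_1,f_2,\dots$ such that
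\begin{itemize}
\item the last edges of $\cW_n$ include those of $\cW$;
\item $\cW_n$ contains $P_1,\dots,P_n$, and $P_i$ ends with $e_i$;
\item $\cW_n$ misses infinitely many edges, among them $f_1,\dots,f_n$.
\end{itemize}

Let $\cW_n$ be given. If it uses $e_{n+1}$, put $\cW_{n+1}=\cW_n$. Otherwise $e_{n+1}$ comes from~$h$. Let $K$ consist of $f_1,\dots,f_n$ and the edges of $P_1,\dots,P_n$. As $G-K$ is frugal by (b), Lemma~\ref{l:augment} and $(\ast)$ show that $\cW_n\setminus\{P_1,\dots,P_n\}$ can be augmented in $G'-K$. The new last edge comes from $h$, so we may take it to be $e_{n+1}$. Adding $P_1,\dots,P_n$ gives $\cW_{n+1}$. In either case let $P_{n+1}$ be the path of $\cW_{n+1}$ ending with $e_{n+1}$, and let $f_{n+1}$ be a further edge missed by $\cW_{n+1}$.

If the sequence $e_1,e_2,\dots$ is finite, then the last $\cW_n$ forms a wave of $G$ with $S$. If it is infinite, then $\{P_1,P_2,\dots\}$ does, and it misses every $f_n$. Either way $G$ is not frugal, a contradiction.
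\end{proof}

\begin{lem}\label{l:nohub}
If a countable frugal digraph $G$ has a complete $s$--$t$ system, then it has one without hubs.
\end{lem}

\begin{proof}
We first show that for any given vertex $h\notin\{s,t\}$ there is a complete system of which $h$ is not a hub. By Theorem~\ref{t:AB}, $(\ast)$ and Lemma~\ref{l:frugal}(c), some $s$--$t$ system in $G-\Out(h)$ misses only finitely many edges. Among all $s$--$t$ systems in $G$ of which $h$ is not a hub, let $\cQ$ be one that misses the fewest edges. By Lemma~\ref{l:augment} there is an orthogonal pair $(\cQ,X)$. Let $\cP$ be a complete system, and cut its paths off where they first enter $X$. Applying Theorem~\ref{t:Pym} in $G/X$ to these paths and the initial segments of $\cQ$, we obtain a complete wave $(\cR,V(G)\setminus X)$. It has no hub, by Lemma~\ref{l:frugal}(a). Continuing its paths along the terminal segments of $\cQ$ gives a complete system of which $h$ is not a hub.

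Now list $V(G)\setminus\{s,t\}$ as $h_1,h_2,\dots$ and $\Out_G(s)$ as $c_1,c_2,\dots$, allowing repetitions; if either set is empty there is nothing to prove. Put $G_0=G$, and suppose that $G_{n-1}$ is frugal and has a complete system. Choose such a system of which $h_n$ is not a hub. Let $\cN_n$ be the finite set of its paths that contain $h_n$ or $c_n$, and obtain $G_n$ from $G_{n-1}$ by deleting the edges of $\cN_n$ and the edges leaving $h_n$. Then $G_n$ is frugal by Lemma~\ref{l:frugal}, and the remaining paths form a complete system in $G_n$. In the end $\bigcup_n\cN_n$ is a complete system in $G$, and $h_n$ lies only on paths from $\cN_1\cup\dots\cup\cN_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:thin}]
Let $D$ be the given digraph. Apply Lemma~\ref{l:largest} to the reverse of $D$, with the roles of $r$ and $v$ interchanged. This shows that there is a largest set $S$ occurring in a wave of $D$ from $r$ to $v$, and that $D$ has an orthogonal pair $(\cP,V\setminus S)$ from $r$ to $v$.

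The terminal segments of $\cP$ form a complete $r$--$v$ system in $G:=D/S$. Any wave of $G$ extends backwards, along the initial segments of $\cP$, to a wave of $D$. By the maximality of $S$, the only wave of $G$ is therefore the one whose paths are the single edges leaving $r$. In particular $G$ is frugal. By Lemma~\ref{l:nohub} it has a complete system without hubs, which we extend backwards along the initial segments of $\cP$. Together with $V\setminus S$ this is a thin orthogonal pair.
\end{proof}

\section{A Lov\'asz theorem for countable digraphs}\label{s:main}

Following \cite{JooVertex}, we call a rooted digraph a \emph{quasi-flame} if for each $v\neq r$ every finite set of edges entering $v$ is linkable. Our main technical result deals with this case.

\begin{thm}\label{t:quasi}
Every countable quasi-flame has a large flame.
\end{thm}

Fix a countable quasi-flame $D$. We shall approximate the flame by the following data: a finite set $A\subseteq V-r$ of \emph{active} vertices and, for each $u\in A$, a thin orthogonal pair $(\cP_u,X_u)$ from $r$ to $u$ in $D$ together with a finite set $\cQ_u\subseteq\cP_u$ of \emph{fixed} paths. Given such data, we call an edge
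\begin{itemize}
\item \emph{allowed} if its head is not active, or if its head is $u\in A$ and it is a last edge of $\cP_u$;
\item \emph{reserved} if for some $u\in A$ it lies on a path of $\cQ_u$, or it lies on a path of $\cP_u$ and its head is neither $u$ nor a hub of $\cP_u$.
\end{itemize}
Every vertex is the head of only finitely many reserved edges. The data form a \emph{state} if all reserved edges are allowed. A state \emph{extends} another if its set of active vertices contains the old one and, for each previously active $u$, the set $X_u$ is unchanged and all paths of $\cQ_u$ remain fixed.

Thus a path of $\cP_u$ which is not yet fixed may enter a hub of $\cP_u$ through an edge that is not allowed. The first lemma is the exchange step that repairs this.

\begin{lem}\label{l:fix}
Given a state, a vertex $u\in A$ and a path $P\in\cP_u$, there is an extension in which some path of $\cQ_u$ has the same cut edge and the same last edge as $P$.
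\end{lem}

\begin{proof}
We may assume that $P\notin\cQ_u$. If $P$ contains no hub of $\cP_u$, then all its edges are allowed and we simply add it to $\cQ_u$. Otherwise let $h$ be the last hub on $P$. Since $(\cP_u,X_u)$ is thin, we have $h\notin X_u$.

For each $x\in A$, only finitely many paths of $\cP_x$ are fixed or end with a reserved edge. Let $K$ be the finite set of all edges on such paths. As $h$ is a hub, some $P'\in\cP_u-P$ passes through $h$ and avoids $K$. Let $\sigma$ be the $r$--$h$ subpath of $P'$. It lies outside $X_u$, so it does not contain $u$.

We first make all edges of $\sigma$ allowed. Let $x$ be an active vertex on $\sigma$ and let $\sigma_x$ be the $r$--$x$ subpath of $\sigma$. Since $\sigma_x$ enters $X_x$, it shares an edge with $\cP_x$. Let $f$ be its last such edge, and let $R_x\in\cP_x$ be the path containing $f$. Follow $R_x$ up to and including $f$, then follow the rest of $\sigma_x$, and shorten this walk to a path $R_x'$. Then $R_x'$ has the same last edge as $\sigma_x$ and is edge-disjoint from the other paths of $\cP_x$. It has to enter $X_x$, and can do so only by the cut edge of $R_x$. So replacing $R_x$ by $R'_x$ keeps the pair $(\cP_x,X_x)$ orthogonal. We do this for all active $x$ on $\sigma$. Because $\sigma$ avoids $K$, no $R_x$ is fixed or ends with a reserved edge.

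Next, in $\cP_u$ we interchange the parts of $P$ and $P'$ before $h$ and shorten both walks. As $h\notin X_u$, this does not affect the terminal segments. Add to $\cQ_u$ the new path $P^*$ which has the terminal segment of $P$. Note that $P'$ was not fixed.

Each system has changed in finitely many paths only, so it has the same hubs as before and its pair is still thin. The only edges that may have ceased to be allowed are the last edges of the paths $R_x$. Hence all edges that were reserved before are still allowed, and so are all edges of $\sigma$ and the last edge of $P$. No other edges are reserved now: the new edges of each $\cP_x$ lie on $\sigma$, and the edges of $P$ after $h$, apart from the last one, were already reserved by the choice of $h$. So we have a state.
\end{proof}

\begin{lem}\label{l:activate}
Given a state and a vertex $w\neq r$, there is an extension in which $w$ is active.
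\end{lem}

\begin{proof}
Assume that $w\notin A$, and let $F$ be the spanning subdigraph formed by the allowed edges. Let $u\in A$. Since $X_u$ contains no hub of $\cP_u$, the terminal segments of $\cP_u$ lie in $F$. They form a linking $\cL_u$ which shows that $X_u$ is a $u$-bubble of $F$. Moreover, an edge from outside $X_u$ to $u$ is a cut edge of $\cP_u$, and hence allowed. Therefore
\begin{equation}\label{e:tail}
\text{every edge of $D$ not in $F$ has a head $u\in A$ and its tail in $X_u$.}
\end{equation}
In particular $F$ is large in $D$, by Corollary~\ref{c:large}.

\smallskip
\emph{Step 1: $D$ has a thin orthogonal pair $(\cP,X)$ from $r$ to $w$ whose paths lie in $F$.}

By Proposition~\ref{p:thin} there is a thin orthogonal pair $(\cP,X)$ from $r$ to $w$ in $F$. Choose it so that $X_u\subseteq X$ for as many $u\in A$ as possible. Suppose that $X_u\not\subseteq X$ for some $u\in A\cap X$. By Lemma~\ref{l:union}, applied to the terminal segments of $\cP$ and to $\cL_u$, the set $Z=X\cup X_u$ is a $w$-bubble of $F$. Since $u\in X$ and both pairs are thin, every vertex of $Z-w$ lies on only finitely many paths of the resulting linking. Hence a thin orthogonal pair in $F/Z$, which exists by Proposition~\ref{p:thin}, extends to a thin orthogonal pair $(\cP',X')$ in $F$ with $X'\supseteq Z$. This contradicts the choice of $(\cP,X)$. So $X_u\subseteq X$ for all $u\in A\cap X$. Now \eqref{e:tail} gives $\In_D(X)=\In_F(X)$, as required.

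\smallskip
\emph{Step 2: The finite set $J$ of reserved edges with head $w$ is linkable in $F$.}

Suppose not, and let $F_0=F-(\In_F(w)\setminus J)$. By Theorem~\ref{t:AB} there is a set $Y$ with $w\in Y\subseteq V-r$ and $|\In_{F_0}(Y)|<|J|$. Choose it so that $X_u\subseteq Y$ for as many $u\in A$ as possible. As $D$ is a quasi-flame, $J$ is linkable in $D$, and one of the $|J|$ paths witnessing this must enter $Y$ by an edge $e$ not in $F$. By \eqref{e:tail}, the head of $e$ is some $u\in A\cap Y$, and $X_u\not\subseteq Y$.

Assume first that $w\notin X_u$, so that $\cL_u$ lies in $F_0$. We map $\In_{F_0}(Y\cup X_u)$ to $\In_{F_0}(Y)$ as follows. An edge with head in $Y$ is mapped to itself. Any other edge begins a path of $\cL_u$, and is mapped to the first edge of that path with head in $Y$; this edge has its tail in $X_u$. The map is injective, so $Y\cup X_u$ contradicts the choice of $Y$.

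Now assume that $w\in X_u$. The system $\cP_u$ is infinite. Otherwise its last edges together with $e$ would be linkable in $D$, giving more than $|\In_D(X_u)|$ edge-disjoint $r$--$u$ paths. Since $F$ is large, it follows that $F$ contains an infinite $r$--$u$ system as well. Cut its paths off where they first enter $X_u$ and continue them along $\cL_u$. As $w$ is not a hub of $\cP_u$, all but finitely many of the resulting paths avoid $w$, and hence lie in $F_0$. They are edge-disjoint and all enter $Y$, which contradicts the finiteness of $\In_{F_0}(Y)$. This completes Step 2.

\smallskip
Apply Lemma~\ref{l:cover} to $(\cP,X)$ and a finite system in $F$ with last edges $J$. We obtain an orthogonal pair $(\cP_w,X)$ in $D$ whose paths lie in $F$ and whose last edges include $J$. It is thin, as it uses only finitely many edges not used by $\cP$. Make $w$ active, with $X_w=X$ and $\cQ_w=\varnothing$. The edges that cease to be allowed have head $w$ and are not in $J$. The newly reserved edges lie in $F$ and have heads other than $w$. So we again have a state.
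\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quasi}]
We may assume that $D$ has an edge. Take a sequence in which every pair $(u,e)\in(V-r)\times E$ occurs infinitely often, and start from the state with $A=\varnothing$. When $(u,e)$ comes up, make $u$ active by Lemma~\ref{l:activate}. If $e$ is then the cut edge or the last edge of a path of $\cP_u$, apply Lemma~\ref{l:fix} to this path.

Let $\cQ_u^*$ be the union of the sets $\cQ_u$ over all these states, and let $F$ consist of the edges of all systems $\cQ^*_u$. Each path of $\cQ^*_u$ has exactly one edge in $\In_D(X_u)$, and each edge of $\In_D(X_u)$ eventually lies on a fixed path. So $(\cQ^*_u,X_u)$ is an orthogonal pair in $D$, and $F$ is large.

Finally, let $e\in\In_F(u)$. From some point on $e$ lies on a fixed path of some active vertex, and so it is allowed in all later states. When $(u,e)$ next comes up, $e$ is therefore a last edge of $\cP_u$, and it becomes a last edge of $\cQ_u$. Hence $\In_F(u)$ is the set of last edges of $\cQ^*_u$, and $F$ is a flame.
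\end{proof}

Being a quasi-flame is preserved under unions of chains. By Zorn's lemma, every rooted digraph thus has a maximal spanning subdigraph which is a quasi-flame. As in the vertex version \cite{JooVertex}, nothing is lost by passing to it.

\begin{lem}\label{l:reduce}
Let $H$ be a maximal spanning quasi-flame in a rooted digraph $D$. If $F$ is large in $H$, then $F$ is large in $D$.
\end{lem}

\begin{proof}
Let $v\neq r$ and $Z=Z_F(v)$. By Lemma~\ref{l:largest} and Corollary~\ref{c:large} there is an orthogonal pair $(\cP,Z)$ from $r$ to $v$ in $H$ whose paths lie in $F$. It suffices to show that no edge $e$ of $D$ outside $H$ enters $Z$. Suppose that such an edge has tail $x\notin Z$ and head $w\in Z$.

By the maximality of $H$, there is a finite $J\subseteq\In_H(w)$ such that $J+e$ is not linkable in $H+e$. Let $\cR$ be an $r$--$w$ system in $H$ with last edges $J$, and let $H'$ arise from $H+e$ by deleting $\In_H(w)\setminus J$. Then $\cR$ cannot be augmented in $H'$, so by Lemma~\ref{l:augment} there is an orthogonal pair $(\cR,X)$ in $H'$. Since $\cR$ does not use $e$, we have $x\in X$.

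Let $K$ be the set of edges of $H$ from $V\setminus(X\cup Z)$ to $X\setminus Z$, and let $L$ be the set of edges of $H$ from $X\setminus Z$ to $Z$. Each edge of $K$ is the cut edge of a path of $\cR$, which then stays in $X$ and ends in $Z$, and so contains an edge of $L$. Hence $K$ is finite and $|K|\leq|L|$. Conversely, each edge of $L$ is the cut edge of a path of $\cP$, and the last edge by which this path enters $X\cup Z$ lies in $K$. This gives an injection from $L$ to $K$, which must be a bijection.

The edges of $H$ entering $X\cup Z$ are those in $K$ and the cut edges of $\cP$ with tail outside $X$. We have shown that each of them is the last edge by which some path of $\cP$ enters $X\cup Z$. The parts of the paths beginning with these edges show that $X\cup Z$ is a $v$-bubble of $F$. As $x\in X\setminus Z$, this contradicts the definition of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
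For countable digraphs the assertion follows from Theorem~\ref{t:quasi} and Lemma~\ref{l:reduce}.

Now let $D$ have countable in-degrees, and well-order $V-r$ as $(v_i\colon i<\kappa)$. Let $U_i$ be the smallest set which contains $r$ and $v_i$ and is closed under taking in-neighbours. It is countable. Put $N_i=(U_i-r)\setminus\bigcup_{j<i}U_j$. By recursion on $i$ we choose a set $I(w)\subseteq\In_D(w)$ for each $w\in N_i$. Let $D_i$ be the countable digraph on $U_i$ in which each $w\in N_i$ has all its ingoing edges, while each other vertex $w\neq r$ has the ingoing edges $I(w)$ chosen earlier. Take a large flame $F_i$ of $D_i$, and put $I(w)=\In_{F_i}(w)$ for $w\in N_i$.

Let $F$ be the spanning subdigraph of $D$ with $\In_F(w)=I(w)$ for all $w\neq r$. It contains every $F_i$, and so it is a flame. Given $w\in N_i$, let $(\cP,X)$ be an orthogonal pair from $r$ to $w$ in $D_i$ whose paths lie in $F_i$. Every edge of $F$ with head in $U_i$ belongs to $D_i$, so $\In_F(X)=\In_{D_i}(X)$ and $X$ is a $w$-bubble of $F$. An edge in $\In_D(w)\setminus I(w)$ belongs to $D_i$ but not to $\cP$, and hence has its tail in $X$. By Corollary~\ref{c:large}, $F$ is large in $D$.
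\end{proof}

\section{An open problem}\label{s:open}

We do not know whether every rooted digraph has a large flame. The theorem of Jo\'o and Tao \cite{JooTao} covers some digraphs with uncountable in-degrees, and neither it nor Theorem~\ref{t:main} contains the other.

Our proof uses countability in two places. First, Proposition~\ref{p:thin} fails for uncountable digraphs. If there are $\aleph_0$ parallel edges from $r$ to $h$ and $\aleph_1$ parallel edges from $h$ to $v$, then $h$ is a hub inside $X$ for every orthogonal pair $(\cP,X)$ from $r$ to $v$. Secondly, once infinitely many vertices are active, infinitely many edges may be reserved at a vertex that is still inactive, and a quasi-flame gives no control over such a set. For digraphs of size $\aleph_1$, a natural first step would be to find a large subdigraph in which every countable set of edges entering a vertex is linkable. Unlike the property of being a quasi-flame, this property is not preserved under unions of chains, as the example in the introduction shows.

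Finally, Erde, Gollin and Jo\'o \cite{EGJ} showed that in the vertex setting every flame of a countable rooted digraph extends to a large one. It would be interesting to know whether this strengthening also holds for edge-disjoint paths.

\end{document}
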